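# One-dimensional bosons in optical lattices at arbitrary interaction strength: The large-filling phase diagram and a re-entrant Mott phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase diagram of one-dimensional bosons in a sinusoidal lattice of arbitrary depth $s$ is known exactly for infinite repulsion. We extend it to every interaction strength $\gamma$ in the limit of large filling $\nu$. The critical depth is $\nu^2\sigma_c(\gamma)$, where $\sigma_c$ solves one explicit equation involving only the homogeneous Lieb-Liniger gas. We also find the critical depth as $\gamma\to0$, uniformly in the filling. The resulting boundary is not monotonic. At fixed depth and filling, weakening the repulsion takes the gas from Mott insulator to superfluid, back to Mott insulator, and again to superfluid. We prove a variational formula for the equation of state and the stiffness, and locate the transitions with the Luttinger-liquid stability criterion.

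---

*Introduction* — A one-dimensional Bose gas in an optical lattice is specified by the interaction parameter $\gamma$, the lattice depth $s$ and the filling $\nu$. Lazarides and Haque [1] solved the case $\gamma=\infty$ with the Bose-Fermi mapping. There, every integer filling is a Mott insulator at every $s>0$. They sketched the diagram at finite $\gamma$ and left open the critical depths $s_{\rm crit}(\gamma)$ for $\nu>1$.

For $\nu=1$, sine-Gordon theory gives $s_{\rm crit}=0$ when $\gamma>\gamma_c\approx3.5$ [2]. The curve below $\gamma_c$ has been traced by experiment and by Monte Carlo calculations [3]. Monte Carlo lobes for $\nu=2$ exist at three couplings, and they show that the single-band description already fails at moderate $\gamma$ [4]. Arbitrary filling has been treated within the Bose-Hubbard model [5] and with variational, interaction-broadened orbitals [6]. We know of no controlled determination of $s_{\rm crit}$ for $\nu>2$ outside the single-band regime.

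In this work we obtain $s_{\rm crit}$ for all $\gamma$ when $\nu$ is large, and for all $\nu$ when $\gamma$ is small. The equation of state and the stiffness come from a theorem, which we prove. The step from these to the phase boundary uses Luttinger-liquid theory and the Kosterlitz-Thouless flow [7], as in Refs. [2,3]. That step is an asymptotic derivation with small parameter $1/\nu$ or $\gamma$. It is not a mathematical proof that a gap is present or absent.

With $\hbar=2m=1$, the Hamiltonian is

$$H=\sum_i\left[-\partial_i^2+V(x_i)\right]+2c\sum_{i<i'}\delta(x_i-x_{i'}),\qquad V=V_0\sin^2qx. \tag{1}$$

The period is $a=\pi/q$, and $V_0=sE_R$ with $E_R=q^2$. The mean density is $\bar n=\nu/a$, with $\nu$ an integer, and $\gamma=c/\bar n$. We define

$$\sigma=\frac{s}{\nu^2}=\frac{V_0}{\pi^2\bar n^2}.$$

Taking $\nu\to\infty$ at fixed $\gamma$ and $\sigma$ is the same as taking $a\to\infty$ at fixed $c$, $\bar n$ and $V_0$. Angular brackets denote the average over one period.

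Let $e(n)$ be the ground-state energy density of the homogeneous gas, known from the Bethe ansatz [8]. It is strictly convex, with $e'(0)=0$. The compressibility is $\kappa=1/e''(n)$, and the Luttinger parameter is given by $K^2=2\pi^2n\kappa$. As $c/n$ increases, $K$ falls from $\infty$ to $1$. It equals $2$ at $c/n=\gamma_c$.

*The phase diagram* — Define the profile $n_0(x)$ and the chemical potential $\mu$ by

$$e'(n_0(x))=\big(\mu-V(x)\big)_+,\qquad \langle n_0\rangle=\bar n. \tag{2}$$

Let $\sigma_*(\gamma)$ be the depth at which $\mu=V_0$. The profile is positive everywhere for $\sigma<\sigma_*$ and breaks into separate wells for $\sigma>\sigma_*$.

**(a) Large filling, any interaction.** For $\sigma<\sigma_*$, the long-wavelength Luttinger parameter is given by

$$\mathcal K^2=\frac{\langle K^2(n_0)/n_0\rangle}{\langle 1/n_0\rangle}. \tag{3}$$

The gas is superfluid if $\mathcal K>2$. It is a Mott insulator if $\mathcal K<2$ or $\sigma>\sigma_*$. Hence

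$$s_{\rm crit}=\nu^2\,[\sigma_c(\gamma)+o(1)].$$

Here $\sigma_c=0$ for $\gamma\ge\gamma_c$, and for $\gamma<\gamma_c$ it is the depth at which

$$\boxed{\ \int_0^a\frac{K^2(n_0(x))-4}{n_0(x)}\,dx=0.\ } \tag{4}$$

This is our main result. The function $\sigma_c$ vanishes at both ends of its range:

$$\sigma_c\simeq1.4\sqrt{1-\gamma/\gamma_c}\quad(\gamma\to\gamma_c),\qquad \sigma_c\simeq\frac{4\gamma}{\pi^2}\quad(\gamma\to0). \tag{5}$$

It therefore has a maximum $\sigma_{\max}$ in between.

**(b) Weak interaction, any filling.** As $\gamma\to0$, uniformly in $\nu\ge1$, we have $s_{\rm crit}=[1+o(1)]s_0$. The pair $(s_0,\theta)$, with $0<\theta<\pi/2$, solves

$$s_0A(\theta)=\frac{\gamma\nu^2}{\pi},\qquad 2\sqrt{s_0}\,B(\theta)=\ln\frac1\gamma, \tag{6}$$

where

$$A=\int_0^\theta(\sin^2\theta-\sin^2t)\,dt,\qquad B=\int_\theta^{\pi/2}\sqrt{\sin^2t-\sin^2\theta}\;dt.$$

For $\gamma\nu^2\ll\ln^2\gamma$ this gives the Bose-Hubbard behavior $s_0\simeq\frac14\ln^2\gamma$. In the opposite limit it gives $s_0\simeq4\gamma\nu^2/\pi^2$, which joins (5).

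**(c) Re-entrance.** Fix a large $\nu$ and lower $\gamma$ from $\gamma_c$. The critical depth first rises from zero to $\sigma_{\max}\nu^2$. It then falls to a minimum $[1+o(1)]\ln^2\nu$ near $\gamma\sim\nu^{-2}$, and finally diverges. Any depth between these two extrema crosses the boundary at least three times. For $\ln^2\nu\ll s\ll\nu^2$ the sequence is:

| Interaction | Phase | Lower end of the range |
|---|---|---|
| $\gamma>\gamma_1$ | Mott (pinned) | $\gamma_1\simeq\gamma_c$ |
| $\gamma_2<\gamma<\gamma_1$ | superfluid | $\gamma_2\simeq\pi^2s/4\nu^2$ |
| $\gamma_3<\gamma<\gamma_2$ | Mott (separate wells) | $\ln\gamma_3\simeq-2\sqrt s$ |
| $\gamma<\gamma_3$ | superfluid | $0$ |

At $\gamma_2$, *increasing* the repulsion melts the insulator, because it lifts the chemical potential over the barriers.

**(d) The $\mu$-$s$ plane.** At large filling, the $\nu$-th lobe lies at the value of $\mu$ given by (2). For $\mu<V_0$, neighboring lobes nearly touch and have width $1/(a\langle\kappa\rangle)$. For $\mu>V_0$ they are thinner than any power of $1/\nu$, and they end on the curve (4). At $\gamma=\infty$, Eq. (3) gives $\mathcal K=1$ at every depth. No lobe then ends, in agreement with Ref. [1].

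*Equation of state and stiffness* — Equation (3) is built from two response coefficients. To obtain both, we put the gas on a ring of length $L$, a multiple of $a$, and add an imaginary vector potential [9]:

$$\partial_i\to\partial_i-\eta,\qquad \eta\ \text{real}.$$

The resulting operator has a unique positive eigenfunction $\Phi$, which is symmetric in the particles. We call its eigenvalue $E(\eta)$. A superfluid density $\rho_s$ lowers this eigenvalue by $L\rho_s\eta^2$, whereas an insulator does not respond to small $\eta$. Unlike a real twist, $\eta$ can be kept fixed as $L\to\infty$.

**Theorem.** *Fix $c$, $\bar n$, $V_0$ and $\eta$. As $\nu\to\infty$, uniformly in the number of wells,*

$$\frac{E(\eta)}L\to\varepsilon(\eta)=\inf_n\left[\langle e(n)+Vn\rangle-\frac{\eta^2}{\langle1/n\rangle}\right]. \tag{7}$$

*The infimum is over smooth, positive, periodic profiles with $\langle n\rangle=\bar n$. Moreover:*

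1. *If $\sigma<\sigma_*$, then $\varepsilon(\eta)=\varepsilon(0)-\rho_s\eta^2+O(\eta^4)$, with $\rho_s=1/\langle1/n_0\rangle$.*
2. *If $\sigma>\sigma_*$, then $\varepsilon(\eta)=\varepsilon(0)$ for $|\eta|\le\eta_0$, where $\eta_0=\langle\sqrt{(V-\mu)_+}\rangle$.*

At $\eta=0$ the minimizer is $n_0$, so the compressibility is $d\bar n/d\mu=\langle\kappa(n_0)\rangle$. Statement 1 says that Leggett's upper bound [10] is attained in this limit at every $\gamma$. Equality is known in Gross-Pitaevskii theory [11], and it fails for strongly interacting bosons at unit filling [12].

The proof uses a standard property of the homogeneous gas [13]. For $k$ particles in a box of length $\ell$, with Dirichlet or Neumann walls, the energy per length tends to $e(k/\ell)$ as $\ell\to\infty$. The convergence is uniform for bounded densities, and the energy per length grows faster than linearly with the density. By reflection we may take $\eta\ge0$.

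**Lower bound.** Let $\eta(x)$ be any continuous periodic function with mean $\eta$. Conjugation by $\exp\sum_i\int_0^{x_i}[\eta(x)-\eta]\,dx$ replaces $\eta$ by $\eta(x)$ and leaves the spectrum unchanged. For real $\psi$,

$$-\int\psi\,[\partial-\eta(x)]^2\psi=\int\left[(\partial\psi)^2-\eta(x)^2\psi^2\right].$$

Hence $E(\eta)$ is at least the ground-state energy of (1) with $V$ replaced by $V-\eta(x)^2$.

Cut the ring into Neumann boxes that are long compared with $1/\bar n$ and short compared with $a$. In each box, replace the potential by its minimum and minimize over the particle number. For any constant $\mu'$ this gives

$$\frac{E(\eta)}L\ge\mu'\bar n+\Big\langle\min_{n\ge0}\big[e(n)+(V-\eta(x)^2-\mu')\,n\big]\Big\rangle-o(1). \tag{8}$$

Suppose first that $\eta\le\eta_0$. Choose $\mu'=\mu$ and $\eta(x)=(\eta/\eta_0)\sqrt{(V-\mu)_+}$, or $\eta(x)=0$ if $\eta_0=0$. The minimum in (8) is attained at $n_0(x)$, and the right side is $\varepsilon(0)-o(1)$.

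To treat $\eta>\eta_0$, define for each $j>0$ a profile $n_j$ and a constant $\mu_j$ by

$$e'(n_j)-\frac{j^2}{4n_j^2}=\mu_j-V,\qquad\langle n_j\rangle=\bar n. \tag{9}$$

The left side increases from $-\infty$ to $\infty$ with $n_j$, so the solution is unique, smooth and positive. The average $\langle j/2n_j\rangle$ is continuous in $j$. By (9) it tends to $\eta_0$ as $j\to0$, and it is at least $j/2\bar n$. It therefore equals $\eta$ for some $j$.

Choose this $j$, and put $\mu'=\mu_j$ and $\eta(x)=j/2n_j(x)$. The minimum in (8) is attained at $n_j(x)$. The right side is then the bracket in (7) evaluated at $n_j$, up to $o(1)$.

**Upper bound.** We use a variational inequality of Donsker-Varadhan type [14]. Label the particles, and let $\mathcal U$ be the total potential energy, including the contact terms. Put $p_i=\partial_i\ln\Phi-\eta$. For any normalized real $\psi$, testing the eigenvalue equation against $\psi^2/\Phi$ gives

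$$E(\eta)=\int\left[\mathcal U\psi^2+2\psi\,\mathbf p\cdot\nabla\psi-\psi^2|\mathbf p|^2\right].$$

Let $\mathbf u$ be any vector field on configuration space. Adding $\int|\nabla\psi-\psi\mathbf u/2-\psi\mathbf p|^2\ge0$ yields

$$E(\eta)\le(\psi,H\psi)+\int\psi^2\Big(\frac{|\mathbf u|^2}4-\eta\sum_iu_i\Big)-\int\psi\,\mathbf u\cdot\nabla\psi+\int\psi^2\,\mathbf u\cdot\nabla\ln\Phi. \tag{10}$$

Now let $\psi$ and $\mathbf u$ depend periodically on a parameter $t$, subject to

$$\partial_t\psi^2+\nabla\cdot(\psi^2\mathbf u)=0.$$

The last term of (10) is then $\frac d{dt}\int\psi^2\ln\Phi$. It averages to zero over $t$, which removes the unknown $\Phi$.

We build such a state from a train of moving boxes. Fix a trial profile $n(x)$, a current $j>0$ and an integer $k$. Split the particles into consecutive groups of $k$ or $k+1$, and let $N_b$ be the number in the groups preceding group $b$. Place hard walls at $X(N_b+jt)$, where $X$ is the inverse of the function $\int_0^xn$.

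The motion is periodic in $t$, and each wall has velocity $j/n$. A box of $k$ particles has length $\ell=k/n+O(1/a)$, with $\dot\ell=O(1/a)$. Let $\psi$ be the product of the Dirichlet Lieb-Liniger ground states of the boxes.

Within a box, take $\mathbf u$ to be a rigid translation at the velocity of the left wall, plus two corrections. The first dilates the box. The second follows the change of the rescaled ground state $F$ with the dimensionless coupling $c\ell$. In rescaled coordinates it is $\nabla\chi$, where

$$\nabla\cdot(F^2\nabla\chi)=-2F\dot F,\qquad\text{that is,}\qquad(h-E_0)F\chi=2\dot F.$$

Here $h$ is the rescaled box Hamiltonian and $E_0$ is its lowest eigenvalue. The equation is solvable because $\dot F\perp F$ and $h$ has a gap $\delta>0$. The solution obeys $\int F^2|\nabla\chi|^2\le4\|\dot F\|^2/\delta$. At fixed $k$, both corrections thus have norm $O(1/a)$.

A rigid translation contributes nothing to $\int\psi\,\mathbf u\cdot\nabla\psi$. A box of $k$ particles therefore contributes to the average of (10) the amount

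$$E^{\rm Dir}(k,\ell)+k\left[V+\frac{j^2}{4n^2}-\frac{\eta j}n\right]+O(1/a).$$

Sum over the boxes, let $a\to\infty$, and then let $k\to\infty$. The result is

$$\limsup\frac{E(\eta)}L\le\Big\langle e(n)+Vn+\frac{j^2}{4n}\Big\rangle-\eta j. \tag{11}$$

Optimizing over $j$ and $n$ gives $\limsup E(\eta)/L\le\varepsilon(\eta)\le\varepsilon(0)$. Together with the lower bounds, this proves (7) and statement 2. For $\sigma<\sigma_*$ we have $\eta_0=0$, and (9) gives $n_j=n_0+O(j^2)$, which proves statement 1. ∎

At weak coupling $e\simeq cn^2$, so $\sigma_*\simeq4\gamma/\pi^2$. The theorem thus already shows that, at fixed small $\sigma$, lowering $\gamma$ destroys the stiffness of $\varepsilon(\eta)$.

*Mapping to a Luttinger liquid* — Let $\sigma<\sigma_*$. The theorem describes the response at $\eta\gg1/a$. To reach longer scales we use the hydrodynamic Euclidean Lagrangian $e(n)+Vn+j^2/4n$, the same expression that appears in (11). Short-distance correlations are contained exactly in $e(n)$. Gradient terms and the nonlinear coupling of long phonons give relative corrections of order $\nu^{-2}$.

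Write $n=n_0+\partial_x\phi/\pi$ and $j=-\partial_\tau\phi/\pi$. To second order,

$$\mathcal L=\frac1{\pi^2}\left[\frac{(\partial_\tau\phi)^2}{4n_0(x)}+\frac{(\partial_x\phi)^2}{2\kappa(x)}\right]. \tag{12}$$

For wavelengths much longer than $a$, the current $\partial_\tau\phi$ and the local chemical potential $\partial_x\phi/\kappa$ are both constant across a well. We may therefore replace $1/n_0$ by $\langle1/n_0\rangle$ and $\kappa$ by $\langle\kappa\rangle$. This is the averaging rule for Luttinger-liquid superlattices [15], and it reproduces the two coefficients given by the theorem.

Comparison with the standard form $[(\partial_\tau\phi)^2/v+v(\partial_x\phi)^2]/2\pi\mathcal K$ gives

$$v^2=2\rho_s/\langle\kappa\rangle,\qquad \mathcal K^2=2\pi^2\rho_s\langle\kappa\rangle.$$

Since $2\pi^2\kappa=K^2/n$, the second relation is Eq. (3).

The discreteness of the particles allows a further term [7],

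$$\mathrm{Re}\left[Y(x)\,e^{2i\phi+2\pi iN_0(x)}\right],\qquad N_0(x)=\int_0^xn_0,$$

where $Y$ is periodic and smooth on the scale $a$. At integer filling $e^{2\pi iN_0}$ is also periodic. A term $y\cos2\phi$ then survives at long distances, with $y\propto|\langle Ye^{2\pi iN_0}\rangle|$.

Because $n_0$ is smooth and bounded away from zero, this average can be integrated by parts repeatedly. Each integration gains a factor $1/\nu$. Hence $y$ is smaller than any power of $1/\nu$, even though the lattice is not weak.

The Kosterlitz-Thouless flow is

$$\frac{dy}{dl}=(2-\mathcal K)\,y,\qquad \frac{d\mathcal K}{dl}\propto-y^2,$$

and its separatrix lies at $\mathcal K=2+O(y)$. The transition thus occurs where the *unrenormalized* value (3) equals 2, which is Eq. (4). At $\nu=1$ the amplitude $y$ is small only for shallow lattices, so no such formula is available there.

For $\mathcal K<2$ the gap scales as $y^{1/(2-\mathcal K)}$. At $\gamma=\infty$ the amplitude never vanishes, by Ince's theorem on the Mathieu gaps [16]. At finite $\gamma$ we have not excluded accidental zeros of $y$. They would close the gap along isolated curves inside this region without moving its boundary.

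*Critical depth* — Put $f(n)=[K^2(n)-4]/n$, so that (4) reads $\langle f(n_0)\rangle=0$.

A root exists for every $\gamma<\gamma_c$. At $\sigma=0$ we have $f(\bar n)>0$. As $\sigma\to\sigma_*$, the gas near the barrier top becomes dilute, with $K\to1$ and $n_0\simeq\sqrt{\mu-V}/\pi$. This makes $\langle f\rangle$ diverge logarithmically to $-\infty$. In particular $\sigma_c<\sigma_*$, so the transition occurs while the fluid is still connected.

To see that the root is unique, we examine the curvature of $f$:

$$n^3f''=2Q-8,\qquad Q=\frac{n^3}2\,\frac{d^2}{dn^2}\frac{K^2}n.$$

With $z=\sqrt{c/n}/2\pi$, the weak-coupling form of $K$, accurate for $c/n\lesssim10$ [7,8], gives

$$K^2\simeq\frac1{4z^2(1-z)},\qquad Q\simeq\frac{3-z}{32z(1-z)^3}. \tag{13}$$

At $c/n=1$, $3.5$ and $7$, this yields $Q\simeq0.94$, $0.82$ and $0.99$. It remains below 4 down to $c/n\approx0.03$. At strong coupling, $K^2=1+8n/c+24n^2/c^2+\dots$ gives $Q\to1$. These expansions show, with a wide margin for $c/n\gtrsim1$, that $f$ is concave for $c/n\gtrsim0.03$.

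The density is a concave function of the local chemical potential, and $\mu-V\ge\mu\cos^2qx$. Hence $n_0\le2\bar n$, and for $\gamma\gtrsim0.06$ the whole profile lies in the range where $f$ is concave.

Two profiles with the same mean and different $V_0$ cross only once as functions of $\sin^2qx$. Deepening the lattice therefore spreads the distribution of $n_0$ at fixed mean, which lowers $\langle f\rangle$. So the root is unique for $0.06\lesssim\gamma<\gamma_c$, and there is none for $\gamma>\gamma_c$.

For small $\sigma$, the density modulation is $\delta n=\frac12\kappa V_0\cos2qx$, so $\langle\delta n^2\rangle=\bar n^2\sigma^2K^4/32$. Then

$$\bar n\langle f\rangle=K^2-4-\frac{(4-Q)K^4}{32}\,\sigma^2+O(\sigma^4).$$

Equation (13) gives $K=2$ at $z\simeq0.298$. Near this point $K^2-4\simeq3.15\,(1-\gamma/\gamma_c)$ and $(4-Q)/2\simeq1.59$. The first limit in (5) follows.

For small $\gamma$, we have $n_0\simeq(\mu-V)/2c$ and $\kappa\simeq1/2c$. Using $\langle1/(\mu-V)\rangle=[\mu(\mu-V_0)]^{-1/2}$ and $\mu=2c\bar n+V_0/2$, we find

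$$\mathcal K^2\simeq\frac{\pi^2}\gamma\sqrt{1-\Big(\frac{\pi^2\sigma}{4\gamma}\Big)^2}. \tag{14}$$

This is large until $\sigma$ approaches $\sigma_*\simeq4\gamma/\pi^2$. Every root of (4) is confined to that neighborhood, which gives the second limit in (5).

*Energy scales and the Mott gap* — For $\sigma>\sigma_*$ the wells form a Josephson chain [17]. The charging energy of a well is

$$E_C=\frac{d\mu}{d\nu}=\frac1{a\langle\kappa\rangle},$$

where $\kappa$ is set to zero in the empty regions. Under the barrier the gas is dilute and particles tunnel singly. The Josephson coupling is thus $E_J\propto e^{-S}$, with

$$S=\int_0^a\sqrt{(V-\mu)_+}\,dx=a\eta_0.$$

In units of $\bar n^2$, the energy $E_C$ is of order $1/\nu$, while $S$ is of order $\nu$. Hence $E_J\ll E_C$, and the chain is a Mott insulator with gap $E_C$. This completes results (a) and (d).

At $\gamma=\infty$ we have $\kappa=1/(2\pi\sqrt{\mu-V})$, and $E_C$ is the classical oscillation frequency in a well at energy $\mu$. In deep lattices this is $2\sqrt s\,E_R$, the $s^{1/2}$ law of Ref. [1]. At weak coupling, with $\mu=V_0\sin^2\theta$, we obtain instead $E_C=\gamma\nu E_R/\pi\theta$.

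*Weak interactions at arbitrary filling* — Let $\gamma\to0$ and put $\Lambda=\ln(1/\gamma)$. The Gross-Pitaevskii profile $n(x)$ then determines the bare stiffness $\rho_s=1/\langle1/n\rangle$ [11].

Suppose first that $\gamma\nu^2=O(\Lambda^2)$, and consider depths $s$ of order $\Lambda^2$. Write $\mu=V_0\sin^2\theta$. Normalizing the profile $(\mu-V)_+/2c$ gives

$$sA(\theta)=\gamma\nu^2/\pi.$$

Kinetic-energy corrections shift $\mu$ by $o(V_0)$. This remains true when the wells are nearly harmonic, since then $\theta\to0$. The barrier action is therefore $S=2\sqrt s\,B(\theta)+o(\sqrt s)$.

The average $\langle1/n\rangle$ is dominated by the barrier top, where $n/\bar n=e^{-S}$ up to powers of $s$. The compressibility is $1/c$, also up to powers of $s$. The bare Luttinger parameter thus satisfies

$$\ln\mathcal K^2=\Lambda-2\sqrt s\,B(\theta)+o(\sqrt s). \tag{15}$$

A Josephson or Bose-Hubbard chain becomes insulating at a bare $\mathcal K$ of order one, for every integer filling [5]. Setting (15) to zero gives (6). The critical constant and the prefactors affect only the $o(\sqrt s)$ term. The solution is unique because $A/B^2$ increases from $0$ to $\infty$.

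Suppose next that $\gamma\nu^2\gg\Lambda^2$, and fix a small $\epsilon>0$.

- For $s<(1-\epsilon)\,4\gamma\nu^2/\pi^2$, Eq. (14) gives $\mathcal K\gg2$, so the gas is superfluid.
- For $s>(1+\epsilon)\,4\gamma\nu^2/\pi^2$, the action $S$ is of order $\sqrt s\gg\Lambda$, so the gas is insulating.

This agrees with (6), since here $\theta\to\pi/2$ and $A\to\pi/4$. Result (b) follows.

Finally, $B\le1$ and $A\le\pi/4$ imply

$$s_0\ge\max\left(\Lambda^2/4,\ 4\gamma\nu^2/\pi^2\right).$$

For large $\nu$ the right side is at least $[1-o(1)]\ln^2\nu$. At $\gamma=\nu^{-2}$, Eq. (6) gives $\theta\to0$ and $s_0\simeq\ln^2\nu$, so this bound is attained. This is the minimum quoted in (c).

*Discussion; Open questions* — We have extended the $\gamma=\infty$ phase diagram of Ref. [1] to all interaction strengths at large filling, and determined its weak-coupling boundary at every filling. Ref. [1] expected the critical curves to rise with $\nu$. We find that they grow as $\nu^2$ for $\gamma<\gamma_c$, stay at zero for $\gamma>\gamma_c$, and are not monotonic in $\gamma$.

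The re-entrance comes from two competing effects of the repulsion. It suppresses number fluctuations, and it also screens the lattice. Interaction-enhanced tunneling is familiar from variational Hubbard models, where re-entrant behavior has also been suggested [6]. A similar competition shapes the phase diagram of disordered one-dimensional bosons [18]. Equations (4) and (6) settle it quantitatively for the clean continuum gas.

The transition at $\gamma_2$ looks the most accessible experimentally. It requires a long-period lattice, such as that of Ref. [11], applied to a one-dimensional gas. Just below $\gamma_2$ the gap rises to about $2\gamma\nu E_R/\pi^2$, whereas the gap of the pinned phase is extremely small at large $\nu$.

Our results are asymptotic. They do not give $s_{\rm crit}$ for small fillings at intermediate $\gamma$, nor the smallest filling at which re-entrance appears. Continuous-space Monte Carlo could determine both. The precise decay of $y$ with $\nu$ also remains open, as does a mathematical proof of the criterion $\mathcal K=2$ for this model.

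---

[1] A. Lazarides and M. Haque, arXiv:1112.3657; Phys. Rev. A **85**, 063621 (2012).

[2] H. P. Büchler, G. Blatter and W. Zwerger, Phys. Rev. Lett. **90**, 130401 (2003).

[3] E. Haller *et al.*, Nature **466**, 597 (2010); G. Boéris *et al.*, Phys. Rev. A **93**, 011601(R) (2016); G. E. Astrakharchik, K. V. Krutitsky, M. Lewenstein and F. Mazzanti, Phys. Rev. A **93**, 021605 (2016).

[4] W. Xu, M. Olshanii and M. Rigol, arXiv:1604.00410.

[5] I. Danshita and A. Polkovnikov, arXiv:1110.4308.

[6] D. van Oosten, P. van der Straten and H. T. C. Stoof, arXiv:cond-mat/0205066; J. Li, Y. Yu, A. M. Dudarev and Q. Niu, arXiv:cond-mat/0311012; O. Dutta *et al.*, Rep. Prog. Phys. **78**, 066001 (2015), and references therein.

[7] T. Giamarchi, *Quantum Physics in One Dimension* (Oxford University Press, 2004); M. A. Cazalilla *et al.*, Rev. Mod. Phys. **83**, 1405 (2011).

[8] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); E. H. Lieb, Phys. Rev. **130**, 1616 (1963).

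[9] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996); R. A. Lehrer and D. R. Nelson, arXiv:cond-mat/9806016.

[10] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[11] G. Chauveau *et al.*, Phys. Rev. Lett. **130**, 226003 (2023), which also gives the mean-field superfluid fraction entering Eq. (14). For the local-density form of the bound in a Fermi gas, see G. Orso and S. Stringari, Phys. Rev. A **109**, 023301 (2024).

[12] L. Pizzino, H. Pan, T. Giamarchi and H. Yao, arXiv:2512.14346.

[13] E. H. Lieb, R. Seiringer and J. Yngvason, Commun. Math. Phys. **244**, 347 (2004).

[14] M. D. Donsker and S. R. S. Varadhan, Proc. Natl. Acad. Sci. USA **72**, 780 (1975).

[15] J. Silva-Valencia, E. Miranda and R. R. dos Santos, arXiv:cond-mat/0107114 and arXiv:cond-mat/0201017.

[16] E. L. Ince, Proc. Cambridge Philos. Soc. **21**, 117 (1922).

[17] I. Zapata, F. Sols and A. J. Leggett, Phys. Rev. A **57**, R28 (1998).

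[18] T. Giamarchi and H. J. Schulz, Phys. Rev. B **37**, 325 (1988); P. Lugan *et al.*, Phys. Rev. Lett. **98**, 170403 (2007).
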